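\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheoremstyle{slanted}{6pt}{6pt}{\slshape}{}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmname{#1}\thmnote{ (#3)}}
\newtheoremstyle{upright}{6pt}{6pt}{\upshape}{}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmname{#1}\thmnote{ (#3)}}

\theoremstyle{slanted}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}

\theoremstyle{upright}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{stp}[thm]{Setup}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\pgref}[1]{\textup{(\ref{#1})}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Coker}{\operatorname{Coker}}

\begin{document}

\title[Totally reflexive modules by gluing]{Totally reflexive modules by
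  gluing: \\ a short proof of a theorem of Holm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  From a regular exact pair $x,y$ of zero divisors in a local ring $A$,
  Holm built an infinite family of indecomposable totally reflexive
  modules and determined the homomorphisms between its members. We give a
  short proof of his theorem. The modules are realized as submodules
  $L_u$ of the ring $A/(x)\times A/(y)$, where $u$ is an invertible
  fraction over $A/(x,y)$, and we show that
  $\Hom_A(L_u,L_v)\cong L_{v/u}$. Indecomposability, non-isomorphism, and
  all the Hom-identities follow from this one formula.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The letter $A$ always denotes a commutative noetherian local ring.

Totally reflexive modules go back to Auslander \cite{Aus}. Christensen,
Piepmeyer, Striuli, and Takahashi \cite{CPST} showed that a
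non-Gorenstein local ring with one non-free totally reflexive module has
infinitely many indecomposable ones, and they asked for explicit
constructions. Holm \cite{Holm} gave one for rings with a regular exact
pair $x,y$ of zero divisors. It uses the modules
\[
  G_a=\Coker\begin{pmatrix} x & a\\ 0 & y\end{pmatrix}
  \quad\text{and}\quad
  H_a=\Coker\begin{pmatrix} y & -a\\ 0 & x\end{pmatrix}.
\]
Let $a$ run through the partial products of a sequence of elements, each
regular on $A/(x,y)$. Holm's main theorem says that the resulting modules
are totally reflexive, indecomposable, non-free, and pairwise
non-isomorphic, and it identifies the module of homomorphisms between any
two of them. The purpose of this paper is to give a short proof of the
whole statement. We first recall the related work.

The proof in \cite{Holm} describes homomorphisms as solutions of matrix
equations. For each of two such equations it finds five matrices that
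generate all solutions, and then it determines the relations among the
induced homomorphisms. The other cases are reached by symmetry and
duality.

Later papers treat larger presentation matrices; see Christensen,
Jorgensen, Rahmati, Striuli, and Wiegand \cite{CJRSW}, Celikbas, Gheibi,
and Takahashi \cite{CGT}, and Gheibi and Takahashi \cite{GT}. Their
methods recover parts of Holm's theorem. Indecomposability can be derived
from \cite[Lemma 4.2]{GT}, and Fitting ideals, used as in \cite{CGT},
separate the modules $G_a$ in the family from each other. These arguments
do not give the Hom-identities, and Fitting ideals cannot separate $G_a$
from $H_a$.

Our proof instead glues $A/(x)$ to $A/(y)$ along $A/(x,y)$. Gluing is an
old idea, and we borrow it from the following sources. Milnor
\cite[\S2]{Mil} constructs projective modules over a fiber product of
rings in this way. Burban and Drozd \cite{BD1,BD2} allow the gluing map
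to have entries in a total ring of fractions in order to describe maximal
Cohen--Macaulay modules over non-normal surface singularities;
in \cite[\S5]{BD1} they treat $k[\![x,y,z]\!]/(xy)$, the basic example of
Holm's setting. Hartshorne and Polini \cite[Theorem 3.1]{HP} describe
local divisor class groups of singular surfaces by similar data. None of
these results is used below. What we add is that, for a regular exact
pair in any local ring, the glued modules include Holm's, and their
homomorphisms can be found in a few lines.

\begin{thm*}
  Let $x,y\in A$ be a regular exact pair of zero divisors. For a unit $u$
  in the total ring of fractions of $A/(x,y)$, let $L_u$ consist of those
  pairs in $A/(x)\times A/(y)$ whose residues $\bar r,\bar s$ in $A/(x,y)$
  satisfy $\bar r=u\bar s$. Then multiplication gives isomorphisms
  \[
    L_{v/u}\;\cong\;\Hom_A(L_u,L_v).
  \]
  If $a$ is regular on $A/(x,y)$, then $G_a\cong L_{\bar a}$ and
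  $H_a\cong L_{1/\bar a}$.
\end{thm*}

Thus Holm's two kinds of modules belong to one family, and his
Hom-identities amount to division of the parameters. The formula also
gives $\Hom_A(G_a,G_b)$ for all $a,b$ regular on $A/(x,y)$; in
\cite{Holm} this module is found only when one of $a,b$ divides the other.

Section~\ref{sec:glue} defines the modules $L_u$, and
Section~\ref{sec:families} compares them with $G_a$ and $H_a$.
Section~\ref{sec:ind} settles indecomposability and isomorphism, and
Holm's theorem is deduced in Section~\ref{sec:main}. The Hom-formula,
which is used in those two sections, is proved in Section~\ref{sec:Hom}
from Section~\ref{sec:glue} alone. Statement numbers in \cite{Holm} refer
to the arXiv version of February 2010.

\section{Exact pairs of zero divisors and glued modules}
\label{sec:glue}

Here we fix terminology and introduce the modules $L_u$. Exact pairs are
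due to Henriques and \c{S}ega \cite{HS}, and regular pairs to Holm
\cite[(2.3)]{Holm}.

\begin{dfn}
  An \emph{exact pair of zero divisors} consists of non-units $x,y\in A$
  with $\Ann_A(x)=(y)$ and $\Ann_A(y)=(x)$. The pair is \emph{regular}
  (or \emph{orthogonal}) if also $(x)\cap(y)=0$.

  An element of $A$ is \emph{weakly regular} on a module if it acts
  injectively on it, and \emph{regular} on the module if it is moreover a
  non-unit.
\end{dfn}

\begin{stp}
  From now on, $x,y\in A$ is a regular exact pair of zero divisors. Set
  \[
    B=A/(x)\times A/(y)\qquad\text{and}\qquad T=A/(x,y),
  \]
  and let $K\supseteq T$ be the total ring of fractions of the local ring
  $T$. The unit groups are written $T^\times\subseteq K^\times$. For
  $r,s\in A$ we denote by $[r,s]$ the class of $(r,s)$ in $B$, and by
  $\bar r$ the class of $r$ in $T$. If $a$ is weakly regular on $T$, then
  $\bar a\in K^\times$.
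\end{stp}

\begin{dfn}
  For $u\in K^\times$ define an $A$-submodule of $B$ by
  \[
    L_u=\{\,[r,s]\in B \mid \bar r=u\bar s\,\}.
  \]
  It contains $[y,0]$ and $[0,x]$, and for $u,w\in K^\times$ one has
  $L_wL_u\subseteq L_{wu}$ in the ring~$B$.
\end{dfn}

\begin{lem}
  \label{lem:basic}
  The following hold.
  \begin{enumerate}
  \item[\upshape(a)] If $ry\in(x)$ then $r\in(x)$, and if $sx\in(y)$ then
    $s\in(y)$.
  \item[\upshape(b)] The element $x+y$ acts injectively on $B$.
  \item[\upshape(c)] The canonical map $A\to B$ is an isomorphism onto
    $L_1$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a): If $ry\in(x)$, then $ry\in(x)\cap(y)=0$, so $r\in\Ann_A(y)=(x)$.
  The other claim is symmetric.

  (b): This follows from (a), because $(x+y)[r,s]=[ry,sx]$.

  (c): The map has kernel $(x)\cap(y)=0$ and takes values in $L_1$. If
  $[r,s]\in L_1$, write $r-s=cx+dy$. Then $[r,s]$ is the image of
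  $r-cx=s+dy$.
\end{proof}

\section{Holm's two families of modules}
\label{sec:families}

We recall why $G_a$ and $H_a$ are totally reflexive, and then we locate
them among the glued modules.

\begin{dfn}
  Write $(-)^*=\Hom_A(-,A)$. A finitely generated module $M$ is
  \emph{totally reflexive} if the natural map $M\to M^{**}$ is bijective
  and $\Ext_A^i(M,A)=0=\Ext_A^i(M^*,A)$ for all $i>0$.
\end{dfn}

We use the standard criterion \cite[\S3.2.2, Proposition 8]{Aus}: if $F$
is a doubly infinite complex of finitely generated free modules such that
$F$ and $F^*$ are exact, then the cokernel of each differential of $F$ is
totally reflexive.

\begin{dfn}
  For $a\in A$ put $G_a=\Coker\gamma_a$ and $H_a=\Coker\eta_a$, where
  \[
    \gamma_a=\begin{pmatrix} x & a\\ 0 & y\end{pmatrix}
    \quad\text{and}\quad
    \eta_a=\begin{pmatrix} y & -a\\ 0 & x\end{pmatrix}
  \]
  act on columns in $A^2$.
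\end{dfn}

The complex in the next proof is the one from \cite[(3.4)]{Holm}; see
also \cite[\S2]{CJRSW}.

\begin{prp}
  \label{prp:tr}
  For every $a\in A$, the modules $G_a$ and $H_a$ are totally reflexive.
\end{prp}

\begin{proof}
  Since $\gamma_a\eta_a=0=\eta_a\gamma_a$, there is a doubly infinite
  complex $F$ whose differentials are alternately $\gamma_a$ and
  $\eta_a$. The matrices and their transposes are triangular. Hence each
  of $F$ and $F^*$ is an extension of two shifted copies of the exact
  complex
  \[
    \cdots\longrightarrow A\xrightarrow{\ x\ }A\xrightarrow{\ y\ }A
    \xrightarrow{\ x\ }A\longrightarrow\cdots,
  \]
  and is therefore exact.
\end{proof}

\begin{prp}
  \label{prp:model}
  If $a\in A$ is weakly regular on $T$, then $G_a\cong L_{\bar a}$ and
  $H_a\cong L_{1/\bar a}$.
\end{prp}

\begin{proof}
  Define $\pi\colon A^2\to L_{\bar a}$ by $\pi(c,d)=[da-cy,\,d]$. If
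  $[r,s]\in L_{\bar a}$, then $sa-r\equiv cy$ modulo $(x)$ for some $c$,
  and so $[r,s]=\pi(c,s)$. Thus $\pi$ is onto.

  The map $\pi$ kills the columns $(x,0)$ and $(a,y)$ of $\gamma_a$.
  Conversely, let $\pi(c,d)=0$. Then $d\in(y)$, so after subtracting a
  multiple of $(a,y)$ we may assume $d=0$. Now $cy\in(x)$, and
  Lemma~\pgref{lem:basic}(a) shows that $(c,0)$ is a multiple of $(x,0)$.
  Hence $G_a\cong L_{\bar a}$.

  Changing the signs of the first row and the first column of $\eta_a$
  gives the matrix $\gamma_a$ of the pair $y,x$. By the case just proved,
  applied to that pair, $H_a$ is isomorphic to
  $\{[r,s]\in B\mid \bar s=\bar a\bar r\}=L_{1/\bar a}$.
\end{proof}

\section{Indecomposability and isomorphism classes}
\label{sec:ind}

Both results of this section are read off from Theorem~\pgref{thm:Hom},
which says that each homomorphism $L_u\to L_v$ is multiplication by a
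unique element of $L_{v/u}$.

\begin{thm}
  \label{thm:ind}
  For $u\in K^\times$ one has $\End_A(L_u)\cong A$ as $A$-algebras, and
  $L_u$ is indecomposable.
\end{thm}

\begin{proof}
  By Lemma~\pgref{lem:basic}(c) and Theorem~\pgref{thm:Hom}, the
  homothety map $A\cong L_1\to\End_A(L_u)$ is bijective. The local ring
  $A$ is non-zero and has no idempotents other than $0$ and $1$.
\end{proof}

\begin{thm}
  \label{thm:iso}
  For $u,v\in K^\times$ one has $L_u\cong L_v$ if and only if
  $v/u\in T^\times$.
\end{thm}

\begin{proof}
  Mutually inverse maps between $L_u$ and $L_v$ are given by elements
  $[p,q]\in L_{v/u}$ and $[p',q']\in L_{u/v}$, and their product is
  $[1,1]$ by uniqueness. So $\bar p$ and $\bar q$ lie in $T^\times$, and
  hence so does $v/u=\bar p/\bar q$.

  Conversely, if $v/u=\bar p\in T^\times$, then $p$ is a unit in $A$, and
  multiplication by $[p,1]$ is an isomorphism $L_u\to L_v$ with inverse
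  given by $[p^{-1},1]$.
\end{proof}

\section{The main theorem}
\label{sec:main}

We can now prove \cite[Theorem (6.1)]{Holm}. In the statement, $a_m/a_n$
means $b_{n+1}\cdots b_m$ for $m\geqslant n$. For $m=n$ this product is
$1$, and $G_1\cong H_1\cong L_1\cong A$.

\begin{thm}[Holm]
  \label{thm:main}
  Let $x,y\in A$ be a regular exact pair of zero divisors. Suppose that
  each of the elements $b_1,b_2,\ldots\in A$, repetitions allowed, is
  regular on $A/(x,y)$, and set $a_n=b_1\cdots b_n$. Then the modules
  \[
    G_{a_1},\,G_{a_2},\,G_{a_3},\ldots,\;H_{a_1},\,H_{a_2},\,H_{a_3},\ldots
  \]
  are totally reflexive, indecomposable, non-free, and pairwise
  non-isomorphic. For all $m,n\geqslant1$ there are isomorphisms
  \begin{align*}
    \Hom_A(H_{a_m},G_{a_n})\cong\Hom_A(H_{a_n},G_{a_m})&\cong G_{a_ma_n},\\
    \Hom_A(G_{a_n},H_{a_m})\cong\Hom_A(G_{a_m},H_{a_n})&\cong H_{a_ma_n},\\
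    \Hom_A(G_{a_m},G_{a_n})\cong\Hom_A(H_{a_n},H_{a_m})&\cong
    \begin{cases}
      H_{a_m/a_n} & \text{if } m\geqslant n,\\
      G_{a_n/a_m} & \text{if } m\leqslant n.
    \end{cases}
  \end{align*}
\end{thm}

\begin{proof}
  Total reflexivity is Proposition~\pgref{prp:tr}. Every product of the
  $b_k$ is weakly regular on $T$, so Proposition~\pgref{prp:model}
  applies to all the modules in the statement. Put $u_0=1$, and for
  $n\geqslant1$ put $u_n=\bar a_n$ and $u_{-n}=1/\bar a_n$. Then
  \[
    H_{a_n}\cong L_{u_{-n}},\qquad A\cong L_{u_0},\qquad
    G_{a_n}\cong L_{u_n}.
  \]
  These modules are indecomposable by Theorem~\pgref{thm:ind}. For
  integers $i<j$, the quotient $u_j/u_i$ is a non-empty product of
  elements $\bar b_k$, so it lies in the maximal ideal of $T$. By
  Theorem~\pgref{thm:iso}, the modules $L_{u_i}$ with $i\in\mathbb Z$ are
  pairwise non-isomorphic. An indecomposable free module is isomorphic to
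  $A\cong L_{u_0}$, so $L_{u_i}$ is non-free for $i\neq0$.

  By Theorem~\pgref{thm:Hom}, both Hom-modules in the first, second, and
  third line are isomorphic to
  \[
    L_{\bar a_m\bar a_n},\qquad L_{1/(\bar a_m\bar a_n)},
    \qquad\text{and}\qquad L_{\bar a_n/\bar a_m},
  \]
  respectively. Proposition~\pgref{prp:model} identifies these with the
  right-hand sides.
\end{proof}

\section{Homomorphisms between glued modules}
\label{sec:Hom}

It remains to prove the Hom-formula. The point is that a homomorphism
must send each of $[y,0]$ and $[0,x]$ to a multiple of itself, and that
these two values determine it. The first step rests on the vanishing of
$\Hom_A(A/(x),A/(y))$, which is also used in \cite[Lemma 4.1]{GT}.

\begin{thm}
  \label{thm:Hom}
  For $u,v\in K^\times$, the map
  \[
    L_{v/u}\longrightarrow\Hom_A(L_u,L_v),
  \]
  which sends $\beta$ to multiplication by $\beta$, is an isomorphism of
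  $A$-modules.
\end{thm}

\begin{proof}
  The map is defined because $L_{v/u}L_u\subseteq L_v$, and it is
  $A$-linear. It is injective because $L_u$ contains $[y,x]=(x+y)[1,1]$,
  which is not a zero divisor in $B$ by Lemma~\pgref{lem:basic}(b).

  Let $\varphi\colon L_u\to L_v$ be $A$-linear. As $x$ kills $[y,0]$, it
  kills $\varphi[y,0]$. By Lemma~\pgref{lem:basic}(a), this element has
  the form $[t,0]$. It lies in $L_v$, so $\bar t=0$, that is,
  $t\in(x,y)$. Since $v$ is a unit, the same reasoning applies to
  $[0,x]$. Thus there are $p,q\in A$ with
  \[
    \varphi[y,0]=[py,0]\qquad\text{and}\qquad\varphi[0,x]=[0,qx].
  \]
  For $[r,s]\in L_u$ we have $(x+y)[r,s]=r[y,0]+s[0,x]$, and applying
  $\varphi$ gives
  \[
    (x+y)\,\varphi[r,s]=[rpy,\,sqx]=(x+y)\,[pr,\,qs].
  \]
  Cancelling $x+y$, we see that $\varphi$ is multiplication by $[p,q]$.

  Finally, write $u=\bar c/\bar d$, where $\bar d$ is not a zero divisor
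  in $T$. Then $[c,d]\in L_u$, so $[pc,qd]\in L_v$, which means that
  $\bar p\,u\,\bar d=v\,\bar q\,\bar d$. Dividing by $u\bar d$ in $K$
  shows that $[p,q]\in L_{v/u}$.
\end{proof}

\begin{rmk}
  For all $a,b\in A$ that are weakly regular on $T$, we obtain
  \[
    \Hom_A(G_a,G_b)\cong\Hom_A(H_b,H_a)\cong
    \{\,[r,s]\in B\mid \bar a\bar r=\bar b\bar s\,\}.
  \]
  For such elements, this answers the question left open before
  \cite[(7.6)]{Holm}. The auxiliary results \cite[(7.5), (7.7)]{Holm} also
  allow one parameter to be a zero divisor on $T$. That case does not
  occur in Theorem~\pgref{thm:main}, and we do not treat it.
\end{rmk}

Without divisibility, the answer need not be of the form $G_c$ or $H_c$.

\begin{exa}
  Let $k$ be a field and $A=k[\![x,y,a,b]\!]/(xy)$, so that
  $T=k[\![a,b]\!]$. By the remark above, $\Hom_A(G_a,G_b)$ is the kernel
  of the surjection
  \[
    B\longrightarrow(a,b)T,\qquad
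    [r,s]\longmapsto\bar a\bar r-\bar b\bar s.
  \]
  The source has depth $3$ and the target has depth $1$, so the kernel
  has depth $2$. Totally reflexive modules over the $3$-dimensional
  Gorenstein ring $A$ are maximal Cohen--Macaulay. Hence
  $\Hom_A(G_a,G_b)$ is not totally reflexive.
\end{exa}

\end{document}
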